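\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Existence of convex symmetrizers]{Sharp conditions for the existence of convex symmetrizers for two-species cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, J\"ungel, and Zhang constructed entropies with a symmetric mobility matrix for two-species cross-diffusion systems. They assume that both families of characteristic curves have curvature of constant sign, that the state space is a characteristic rectangle, and, if this rectangle is unbounded, that the coupling is small. We prove that on relatively compact sets no rectangle and no smallness are needed, and that both curvatures may change sign as long as their signs create no cycle. We give a necessary and sufficient criterion, and we determine exactly which analytic eigenvector fields guarantee existence whatever the second eigenvector is. On unbounded rectangles, either the sign condition or the smallness condition can be deleted, and in the first case the smallness constant is optimal. Two polynomial diffusion matrices with constant distinct positive eigenvalues show the limits of the theory. One has strictly convex characteristics but no global convex symmetrizer, and the other has no entropy on a disk.
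\end{abstract}

\maketitle

\section{Introduction}

Entropies are a main source of a priori estimates for cross-diffusion systems, whose diffusion matrices usually lack symmetry and definiteness \cite{ChJu21,Jue15}. For two species, an entropy exists near every state at which the diffusion matrix has distinct positive eigenvalues. This paper is concerned with existence on large sets of states.

We study the equations
\begin{align*}
  \pa_t u_i=\diver\big(A_{i1}(u)\na u_1+A_{i2}(u)\na u_2\big),\quad i=1,2,
\end{align*}
where $u$ takes values in a simply connected open set $\dom\subset\R^2$, and $A(u)$ is smooth with two distinct positive eigenvalues. A $C^2$ function $h$ with $\na^2h\ge0$ is an {\em entropy density} if $\sym(\na^2hA)$ is positive definite. It is a {\em convex symmetrizer} if, in addition, $\na^2hA$ is symmetric, which is Onsager's reciprocity.

Chen, J\"ungel, and Zhang \cite[Theorem 3.5]{CJZ26} showed that convex symmetrizers correspond to positive solutions of a transport system along the characteristics, that is, the integral curves of the eigenvectors of $A$. If $\dom$ is a rectangle $I\times J$ in characteristic coordinates $(x,y)$, this system has the normal form
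\begin{align}\label{nf}
  \pa_yP_1=K_1P_2,\quad \pa_xP_2=K_2P_1,
\end{align}
where $K_i$ is the curvature of the $i$th family up to a nonvanishing factor. Set
\begin{align}\label{k}
  k_1=\sup_{x\in I}\int_J|K_1|\dd y,\quad k_2=\sup_{y\in J}\int_I|K_2|\dd x .
\end{align}
Their existence theorem \cite[Theorem 4.1]{CJZ26} supposes that
\begin{enumerate}[label=\rm(F)]
\item $K_1$ and $K_2$ are bounded, and the integrals in \eqref{k} converge locally uniformly in $x$ and $y$, respectively.
\end{enumerate}
It provides a convex symmetrizer if both curvatures have a constant sign and, for unbounded rectangles, $k_1k_2<1$. Without sign conditions, \cite[Theorem 4.2]{CJZ26} requires $k_1(1+2k_2)<1$ and $k_2(1+2k_1)<1$, which forces $k_1k_2<1/4$. We determine which of these hypotheses are needed.

Our approach is guided by mechanics. The cofactor matrix of $\na^2h$ is a divergence-free stress, and a convex symmetrizer is a way of putting the net of characteristics under tension. A curved cable under tension must be pulled toward its outer side by the other family of cables. Instead of solving a Goursat problem, we pass each such load on in the direction in which it creates tension. This yields a series of nonnegative terms, which converges if no load can return to its origin.

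The results are the following. We write $U\Subset\dom$ for a relatively compact open subset.
\begin{itemize}
\item If the signs of the curvatures create no cycle, there is a convex symmetrizer on every $U\Subset\dom$ (Theorem \ref{thm.cycle}). In particular, it suffices that {\em one} curvature is nonnegative. No rectangle and no smallness are assumed.
\item Convex symmetrizers exist on all $U\Subset\dom$ if and only if no compactly supported displacement stretches the net of characteristics (Theorem \ref{thm.alt}).
\item An analytic eigenvector field guarantees existence on all $U\Subset\dom$, for every choice of the second eigenvector, if and only if no two of its integral curves bulge toward each other (Theorem \ref{thm.one}).
\item Under (F), a convex symmetrizer exists on all of $\dom$ if both curvatures have a constant sign, {\em or} one curvature has no zeros, {\em or} $k_1k_2<1$ (Theorem \ref{thm.global}). The constant $1$ is optimal (Proposition \ref{prop.pin}).
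\item The sign conditions alone do not give existence on all of $\dom$, even if they are strict and $\dom$ is a characteristic rectangle (Proposition \ref{prop.inf}).
\item If the characteristics have inflection points, there may be no entropy density on a disk (Proposition \ref{prop.none}). The two-species examples without entropy in \cite{CJZ26} have a double eigenvalue somewhere or are posed on an annulus.
\end{itemize}
Thus, we characterize existence on relatively compact sets. On the whole open domain, our conditions are only sufficient, and they still require a characteristic rectangle.

The symmetry condition involves only the eigenvectors of $A$, and it also defines the entropies of hyperbolic conservation laws. In that setting, the transport system is due to Jenssen and Kogan \cite{JeKo12}. The closest classical result is the construction of exponential entropies by Lax \cite{Lax71}; see \cite[Chap.~12]{Daf16}. These are convex on compact sets when a Riemann invariant has level curves of nonvanishing curvature. The strictly curved case of Corollary \ref{cor.sign} is therefore essentially due to Lax, while Theorem \ref{thm.cycle} allows both curvatures to vanish and to change sign.

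The relation between convex Airy functions and cable webs is well known \cite{BMMS18}. Theorem \ref{thm.alt} is modeled on the duality between stresses and motions of tensegrities \cite{Ash07,RoWh81}; the new point is the estimate that makes the separation argument work. The example in Proposition \ref{prop.pin} is a smooth relative of the twisted planar subdivisions that have no convex lifting; see, e.g., \cite{JaRo13}. The use of translation invariance in Proposition \ref{prop.inf} adapts an idea of Kor\'anyi and Taylor for the heat equation \cite{KoTa85}.

Section \ref{sec.prep} fixes the notation. Convex symmetrizers on relatively compact sets are constructed in Section \ref{sec.main}, and Section \ref{sec.one} treats conditions on a single family. Section \ref{sec.global} deals with the whole domain, and Section \ref{sec.non} contains the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

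\section{Preliminaries}\label{sec.prep}

As $\dom$ is simply connected, $A$ has smooth linearly independent eigenvector fields $r_1$, $r_2$ on $\dom$. No sign of $A_{12}$ is assumed. The integral curves of $r_i$ are the {\em $i$-characteristics}. Throughout, $\{i,j\}=\{1,2\}$, $\D_i=r_i\cdot\na$, and $d=\det(r_1,r_2)$. We define the curvature $\kappa_i$ by
\begin{align*}
  \D_ir_i=\mu_ir_i-\kappa_ir_j .
\end{align*}
Up to nonvanishing factors, $\kappa_1$ and $\kappa_2$ are the curvatures $\kappa_\pm$ of \cite{CJZ26}. Constant sign always means $\kappa_i\ge0$ or $\kappa_i\le0$. Where $\kappa_i\neq0$, the $i$-characteristic bends away from the vector $\kappa_ir_j$. We say that this vector points to the {\em outer side} of the curve.

Given $p=(p_1,p_2)$, let $H(p)$ be the symmetric matrix with $r_i^THr_i=p_i$ and $r_1^THr_2=0$. Its cofactor matrix is
\begin{align*}
  \sigma(p)=d^{-2}(p_2\,r_1\otimes r_1+p_1\,r_2\otimes r_2).
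\end{align*}
Let $\alpha_i$ be the coefficient of $r_i$ in $2\D_jr_i-\D_ir_j$, and set
\begin{align*}
  (\LL p)_i=\D_jp_i-\alpha_ip_i-\kappa_ip_j .
\end{align*}
The next lemma restates \cite[Theorem 3.5]{CJZ26} in an arbitrary eigenbasis.

\begin{lemma}[Transport system]\label{lem.red}
There is a smooth invertible matrix field $N$ such that $\LL p=N\diver\sigma(p)$. On a simply connected open subset of $\dom$, the Hessians of the convex symmetrizers are exactly the matrices $H(p)$, where $p$ is a positive continuous distributional solution to $\LL p=0$.
\end{lemma}

\begin{proof}
Let $H=H(p)$ and $W=(\D_2H)r_1-(\D_1H)r_2$. Differentiating the relations that define $H$ gives $r_1\cdot W=(\LL p)_1$ and $r_2\cdot W=-(\LL p)_2$. On the other hand,
\begin{align*}
  W=d\,(\pa_2H_{11}-\pa_1H_{12},\ \pa_2H_{12}-\pa_1H_{22})^T
  =d\,\big((\diver\sigma)_2,-(\diver\sigma)_1\big)^T .
\end{align*}
This proves the first claim, which extends to continuous $p$ by approximation. By the Poincar\'e lemma, $H$ is a Hessian if and only if $W=0$. Finally, as the eigenvalues $\lambda_1,\lambda_2>0$ differ, $\na^2hA$ is symmetric if and only if $\na^2h=H(p)$ for some $p$. In this case, $\na^2hA$ is congruent to $\operatorname{diag}(\lambda_1p_1,\lambda_2p_2)$.
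\end{proof}

For a vector field $V$, let $q_V(\xi)=\xi^T(\na V)\xi$ be its strain in the direction $\xi$. The cofactor matrix of a Hessian is divergence free, so that
\begin{align}\label{work0}
  \int\cof(\na^2h):\na V\,\dd u=0
\end{align}
whenever $V\in C_c^1$ and $h$ is $C^2$ near $\supp V$. For a convex symmetrizer, this reads
\begin{align}\label{work}
  \int d^{-2}\big(p_2\,q_V(r_1)+p_1\,q_V(r_2)\big)\dd u=0 .
\end{align}

A smooth arc is called {\em positive} if it crosses the $1$-characteristics transversally and in the same sense as $r_2$. We use two classical properties of foliations of a simply connected plane domain \cite{HaRe57}.
\begin{enumerate}[label=\rm(T\arabic*)]
\item Every half-orbit of $r_i$ eventually stays outside any given compact subset of $\dom$.
\item If a path consists of finitely many positive arcs (at least one) and pieces of $1$-characteristics, then its endpoints are distinct and are joined by a positive arc.
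\end{enumerate}
The arc in (T2) is obtained by tilting the characteristic pieces in flow boxes and rounding the corners. A failure of the other assertions would produce a closed orbit or a closed transversal. By the Poincar\'e--Bendixson theorem, it would enclose a zero of $r_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of convex symmetrizers}\label{sec.main}

Multiplying $r_i$ by a positive function does not alter the signs of the curvatures, so we may assume that its flow $\Phi^i_t$ is complete. Every relatively compact subset of $\dom$ lies in a simply connected set $U\Subset\dom$. We fix such a set $U$.

\subsection{Solution operators}

A characteristic may leave $U$ and return after a long time. We therefore damp the transport outside $U$. Choose $\chi\in C_c^\infty(\dom;[0,1])$ with $\{\chi=1\}=\overline U$, and put $L=\supp\chi$ and $g=1-\chi$. Let $\theta$ be smooth with $\theta(0)=1$, $\theta>0$ on $[0,1)$, and $\theta=0$ on $[1,\infty)$. Define
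\begin{align*}
  G_i^\pm f(u)=\chi(u)\int_0^\infty\theta\bigg(\int_0^tg(\Phi^j_{\mp s}u)\dd s\bigg)
  \exp\bigg(\pm\int_0^t\alpha_i(\Phi^j_{\mp s}u)\dd s\bigg)f(\Phi^j_{\mp t}u)\dd t .
\end{align*}
By (T1), the argument of $\theta$ tends to infinity with $t$. As $L$ is compact, there is $t_*$ such that only $t\le t_*$ contributes, for all $u\in L$. Hence, $G_i^\pm$ preserves smoothness and nonnegativity. Differentiation along $\Phi^j$ gives, for smooth $f$,
\begin{align}\label{G}
  (\D_j-\alpha_i)G_i^\pm f=\pm f\quad\mbox{in }U,
\end{align}
because the term containing $\theta'$ carries the factor $g(u)=0$.

Let $c_i^\pm$ be bounded Borel functions such that the sets $\{c_i^\pm\ne0\}$ are $\sigma$-compact subsets of $L$. We introduce
\begin{align*}
  T_if=G_i^+(c_i^+f)+G_i^-(c_i^-f),\quad T=T_1T_2 .
\end{align*}
We write $u'\prec u$ if there are $s,t>0$ and signs $a,b$ such that
\begin{align*}
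  v=\Phi^1_{bs}u',\quad u=\Phi^2_{at}v,\quad c_2^b(u')\,c_1^a(v)\neq0 .
\end{align*}
Operator norms refer to the supremum norm on bounded Borel functions.

\begin{lemma}[Volterra estimate]\label{lem.T}\
\begin{enumerate}[label=\rm(\roman*)]
\item If the relation $\prec$ has no closed chain, then $\|T^n\|\le M^n/n!$ for some $M$ and all $n$.
\item If the functions $c_i^\pm$ are smooth, then $T$ maps $C^k(\dom)$ into $C^{k+1}(\dom)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Tf(u)$ is a sum of four integrals
\begin{align*}
  \int_0^{t_*}\!\!\int_0^{t_*}w(u,t,s)f(\Psi_u(t,s))\dd s\,\dd t,\quad
  \Psi_u(t,s)=\Phi^1_{-bs}\Phi^2_{-at}u .
\end{align*}
The weight $w$ is bounded, and for $s,t>0$ it vanishes unless $u\in L$ and $\Psi_u(t,s)\prec u$. The vectors $\pa_s\Psi_u$ and $\pa_t\Psi_u$ are the images of $-br_1$ and $-ar_2$ under the differential of $\Phi^1_{-bs}$, so they are linearly independent.

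(i) The map $(u,t,s)\mapsto(u,\Psi_u(t,s))$ is a local diffeomorphism. On the compact set $L\times[0,t_*]^2$, its multiplicity is bounded and its Jacobian stays away from zero. A change of variables gives
\begin{align*}
  |Tf(u)|\le M_0\int_{\{u'\in L:\,u'\prec u\}}|f(u')|\dd u' .
\end{align*}
The relation $\prec$ is $\sigma$-compact and hence measurable. Iterating, we obtain $\|T^n\|\le M_0^n|E_n|$, where $E_n=\{(v_1,\ldots,v_n)\in L^n:v_1\prec\cdots\prec v_n\}$. If two different orderings of an $n$-tuple were chains, some pair of entries would occur in both orders, and this would give a closed chain. Thus, the $n!$ images of $E_n$ under permutations are disjoint, and $|E_n|\le|L|^n/n!$.

(ii) Now $w$ is smooth. For smooth $f$, we have $\pa_{u_l}(f\circ\Psi_u)=(\beta_1\pa_t+\beta_2\pa_s)(f\circ\Psi_u)$, with smooth functions $\beta_1,\beta_2$ independent of $f$. Integrating by parts, we express $\pa_lTf$ through integrals of $f\circ\Psi_u$, with smooth weights, over the square and its edges. By approximation, this formula holds for continuous $f$. Its right-hand side is $C^k$ if $f$ is.
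\end{proof}

Suppose that the functions $c_i^\pm$ are smooth, that $c_i^+-c_i^-=\kappa_i$ in $U$, and that $\|T^n\|<1$ for some $n$. For $\phi_1,\phi_2\in C_c^\infty(\dom)$, the functions
\begin{align}\label{series}
  p_1=\sum_{m=0}^\infty T^m(\phi_1+T_1\phi_2),\quad p_2=\phi_2+T_2p_1
\end{align}
are then continuous and satisfy $p_i=\phi_i+T_ip_j$. Since $p_1-Tp_1$ is smooth, Lemma \ref{lem.T} (ii) shows that $p$ is smooth. By \eqref{G},
\begin{align}\label{Lp}
  (\LL p)_i=(\D_j-\alpha_i)\phi_i\quad\mbox{in }U .
\end{align}

\subsection{Cycles}

An {\em $i$-step} starts at a point $u$ with $\kappa_i(u)\ne0$ and follows the $j$-characteristic to a point $\Phi^j_tu$ with $t\kappa_i(u)>0$. In other words, it leaves the $i$-characteristic on its outer side. A {\em cycle} is a closed path that consists alternately of $1$-steps and $2$-steps, in equal number. The initial points of the steps are its {\em vertices}.

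\begin{theorem}[Acyclicity condition]\label{thm.cycle}
Let $U\Subset\dom$ be simply connected. If no cycle has all its vertices in $\overline U$, there exists a smooth convex symmetrizer on $U$.
\end{theorem}

\begin{proof}
The smooth nonnegative functions
\begin{align*}
  c_{i,m}^\pm=\tfrac12\chi^m\Big(\sqrt{\kappa_i^2+1/m}\pm\kappa_i\Big)
\end{align*}
satisfy $c_{i,m}^+-c_{i,m}^-=\kappa_i$ in $U$. As $m\to\infty$, they decrease to $1_{\overline U}\max\{\pm\kappa_i,0\}$. Let $T_{(m)}$ and $T_{(\infty)}$ be the corresponding operators $T$. For the limiting coefficients, a closed chain is a cycle with all vertices in $\overline U$. Lemma \ref{lem.T} (i) therefore provides $n$ such that $T_{(\infty)}^n1<1$ everywhere.

The functions $T_{(m)}^n1$ are continuous, vanish outside $L$, and decrease pointwise to $T_{(\infty)}^n1$. By compactness, $\max T_{(m)}^n1<1$ for some $m$. As $T_{(m)}$ is a positive operator, this means that $\|T_{(m)}^n\|<1$.

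We use \eqref{series} with these coefficients and $\phi_i=G_i^+g\ge0$. In $U$, we have $\phi_i>0$ by (T1) and $(\D_j-\alpha_i)\phi_i=g=0$ by \eqref{G}. Thus, $p_i\ge\phi_i>0$ and $\LL p=0$ in $U$, and Lemma \ref{lem.red} applies.
\end{proof}

\begin{corollary}[One sign suffices]\label{cor.sign}
Let $U\Subset\dom$ be simply connected. If one of the curvatures has a constant sign on $U$, there exists a smooth convex symmetrizer on $U$.
\end{corollary}

\begin{proof}
We may assume that $\kappa_1\ge0$ on $\overline U$. Then all $1$-steps starting in $\overline U$ are positive arcs, and (T2) excludes a cycle with vertices in $\overline U$.
\end{proof}

If the state space is bounded and convex, and $A$ satisfies our assumptions near its closure, we can take $U$ to be the whole state space.

\subsection{A necessary and sufficient condition}

A compactly supported $\R^2$-valued measure $V$ in $\dom$ is called {\em expansive} if the distributions $q_V(r_1)$ and $q_V(r_2)$ are nonnegative and not both zero.

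\begin{theorem}[Alternative]\label{thm.alt}
The matrix $A$ has a convex symmetrizer on every $U\Subset\dom$ if and only if there is no expansive measure. In this case, the convex symmetrizers can be chosen to be smooth.
\end{theorem}

\begin{proof}
{\em Step 1: Necessity.} Let $V$ be expansive, and let $V_\eps=V*\rho_\eps$ be a mollification. The distributions $q_V(r_i)$ are finite measures. The commutators $q_{V_\eps}(r_i)-q_V(r_i)*\rho_\eps$ are bounded in $L^1$, because $r_i$ is smooth and $\int|z||\na\rho_\eps(z)|\dd z$ is bounded. Hence, $q_{V_\eps}(r_i)\to q_V(r_i)$ weakly as measures. If a convex symmetrizer existed near $\supp V$, identity \eqref{work} would pass from $V_\eps$ to $V$. This is impossible, since $p_1,p_2>0$.

{\em Step 2: A right inverse.} Let $U\Subset\dom$ be simply connected. Choose $c_i^+=\chi\kappa_i$ and $c_i^-=0$. A chain now consists of forward orbits of $r_1$ and $r_2$, so it cannot be closed, by (T2). For smooth $f=(f_1,f_2)$, we may therefore apply \eqref{series} with $\phi_i=G_i^+(\chi f_i)$. By \eqref{G} and \eqref{Lp}, this gives a smooth pair $Rf$ with
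\begin{align*}
  \LL Rf=f\quad\mbox{in }U,\qquad \sup|Rf|\le C\max_L|f| .
\end{align*}

{\em Step 3: Sufficiency.} Suppose that there is no smooth convex symmetrizer on $U$. Let $\mathcal P$ be the convex set of smooth pairs $p$ with $p_1,p_2\ge1$ on $L$. Then $C\max_L|\LL p|\ge1$ for all $p\in\mathcal P$, since otherwise $p-R\LL p$ would be a positive solution in $U$. By Lemma \ref{lem.red}, the convex set $\{\diver\sigma(p):p\in\mathcal P\}$ misses a ball around zero in $C^0(L;\R^2)$. The Hahn--Banach theorem yields a measure $V$ on $L$ such that
\begin{align*}
  1\le-\langle V,\diver\sigma(p)\rangle
  =\langle q_V(r_1),d^{-2}p_2\rangle+\langle q_V(r_2),d^{-2}p_1\rangle
  \quad\mbox{for all }p\in\mathcal P .
\end{align*}
We may add arbitrary nonnegative smooth functions to $p_1$ and $p_2$. Thus, both distributions are nonnegative, and the inequality shows that they are not both zero.
\end{proof}

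%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The optimal condition on one family}\label{sec.one}

We say that $r_1$ has a {\em facing pair} if some positive arc leads from a point where $\kappa_1>0$ to a point where $\kappa_1<0$. Equivalently, some transversal arc lies, at each of its two ends, on the outer side of the $1$-characteristic through that end. This property does not depend on $r_2$. For example, the curves $u_2=c(1+u_1^2)$, $c\in\R$, have facing pairs. The curves $u_2=c(1-u_1^2)$ in the strip $|u_1|<1$ have none, although their curvature takes both signs.

\begin{theorem}[One family]\label{thm.one}
Let $r_1$ be a smooth vector field without zeros on $\dom$, and consider the following statements:
\begin{enumerate}[label=\rm(\alph*)]
\item The field $r_1$ has no facing pair.
\item Every smooth matrix field with distinct positive eigenvalues and eigenvector $r_1$ has a convex symmetrizer on every $U\Subset\dom$.
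\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If $r_1$ is real analytic, {\rm(a)} and {\rm(b)} are equivalent. For any smooth $r_1$, statement {\rm(b)} fails if the curvature takes both signs on a single integral curve.
\end{theorem}

\begin{proof}
Suppose that there is a cycle. By (T2), $\kappa_1$ cannot have the same sign at the initial points of all its $1$-steps. Hence, some $1$-step starting in $\{\kappa_1>0\}$ is followed, after a piece of a $1$-characteristic, by a $1$-step starting in $\{\kappa_1<0\}$. By (T2), the two initial points form a facing pair. So (a) excludes cycles, and (b) follows from Theorem \ref{thm.cycle}.

Now assume that the curvature takes both signs on one integral curve, or that $r_1$ is analytic and has a facing pair. We construct a second eigenvector $r_2$ together with a smooth expansive field $V$.

{\em Step 1: Choice of a chart.} We use charts of the form
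\begin{align*}
  u(x,y)=\gamma(x)+z(x,y)e(x),\quad (x,y)\in I\times(-\delta,\delta),
\end{align*}
where $I$ is an open interval containing $0$, $z(x,0)=0$, $z_y>0$, and the curves $y=\mbox{const.}$ are integral curves of $r_1$. Here, the subscripts $x$, $y$, $t$ denote derivatives. Write
\begin{align*}
  u_{xx}=\mu u_x-\kappa e,\quad E=\exp\int_0^x\mu\,\dd x',\quad K=\kappa/E .
\end{align*}
We claim that there are such a chart, numbers $y_1\le y_2$, and $b_0\in C_c^\infty(I)$ with
\begin{equation}\label{claim}
\begin{aligned}
  &\int_IK(x,y)b_0(x)\dd x\ge0\quad\mbox{for }y\in[y_1,y_2],\mbox{ strictly at }y_1\mbox{ and }y_2,\\
  &\sup K(\cdot,y_1)>0>\inf K(\cdot,y_2).
\end{aligned}
\end{equation}
If the curvature takes both signs on an arc $\gamma$ of an integral curve, we let $e$ be its unit normal and $y_1=y_2=0$, and we take for $b_0$ a bump function supported in $\{K(\cdot,0)>0\}$.

Otherwise, $r_1$ is analytic, and the curvature has a constant sign along each integral curve. By approximation, the arc that joins a facing pair can be taken to be polynomial. The curvature with respect to $r_1^\perp$ is analytic along this arc, and it passes from positive to negative values at an isolated zero. Choose affine coordinates $(t,z)$ centered at this zero, with the $t$-axis along $r_1$ and the $z$-axis in the direction of the arc. Near the origin, the integral curves are analytic graphs $z=Z(t,y)$ with $Z(0,y)=y$, and we have $yZ_{tt}\ge0$ and $Z_{tt}\not\equiv0$. Thus, $Z(\cdot,0)=0$ and $Z_{tt}=y^nW(t,y)$, where $n$ is odd and $W(\cdot,0)\ge0$ does not vanish identically. Moving the origin along the $t$-axis and relabeling the curves, we achieve $W>0$ near the origin.

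Take $\gamma(x)=(x,0)$ and $e(x)=(cx^2,1)$ with $c\in\R$. The chart is determined near the origin by $t=x+cx^2z$ and $z=Z(t,y)$. From $u_x=t_x(1,Z_t)$ and $u_{xx}=t_{xx}(1,Z_t)+t_x^2(0,Z_{tt})$, we find that
\begin{align*}
  \kappa=-\frac{t_x^2Z_{tt}}{1-cx^2Z_t},\quad \mu=\frac{t_{xx}}{t_x}+O(x^2),\quad t_x=1+2cxy+O(x^2),
\end{align*}
where $O(x^2)$ stands for $x^2$ times a smooth function. Consequently,
\begin{align*}
  K=-y^n\widetilde W,\quad \widetilde W=W(x,y)\big(1+2cxy+O(x^2)\big).
\end{align*}
At the origin, $\pa_{xy}^2\log\widetilde W=\pa^2_{xy}\log W+2c$. We choose $c$ such that this number is not zero. Then $\widetilde W(\cdot,0)$ and $\widetilde W_y(\cdot,0)$ are linearly independent on $I$, and there is $b_0\in C_c^\infty(I)$ with $\int\widetilde W(x,0)b_0\dd x=0$ and $\int\widetilde W_y(x,0)b_0\dd x=-1$. This gives $\int Kb_0\dd x=y^{n+1}(1+O(y))$. As $n+1$ is even, \eqref{claim} holds for small $y_2=-y_1>0$.

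{\em Step 2: Choice of the second eigenvector.} Given smooth functions $a$, $b$ with compact support in the chart, define $V$ by $V\cdot u_x=Ea$ and $V\cdot e=b$. Then
\begin{align*}
  q_V(u_x)&=V_x\cdot u_x=E(a_x+Kb),\qquad q_V(u_y)=V_y\cdot u_y=z_yb_y,\\
  B&:=V_x\cdot u_y+V_y\cdot u_x=Ea_y+z_yb_x+\ell(a,b),
\end{align*}
where $\ell$ is linear with smooth coefficients. Suppose that
\begin{align}\label{goal}
  a_x+Kb\ge0,\quad a_x+Kb\not\equiv0,\quad B\neq0\ \mbox{ on }\overline{\{b_y<0\}} .
\end{align}
The field $r_2=u_y+\Lambda Bu_x$ is transversal to $r_1$. For a sufficiently large constant $\Lambda$, it satisfies
\begin{align*}
  q_V(r_2)=z_yb_y+\Lambda B^2+\Lambda^2B^2q_V(u_x)\ge0 .
\end{align*}
Outside $\supp V$, we join $r_2$ to a normal field of $r_1$ by a partition of unity, keeping it transversal. Define $A$ by $Ar_1=r_1$ and $Ar_2=2r_2$. By \eqref{work}, $A$ has no convex symmetrizer near $\supp V$. It remains to achieve \eqref{goal}.

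{\em Step 3: Construction of $a$ and $b$.} By \eqref{claim}, there are $b_1\ge0$ and $b_2\le0$ in $C_c^\infty(I)$ and $\eps>0$ such that $\int Kb_i\dd x>0$ and $\int Kb_0\dd x>0$ for $|y-y_i|\le2\eps$, $i=1,2$. Using smooth monotone convex interpolation in $y$, we let $b(\cdot,y)$ pass
\begin{itemize}
\item from $0$ to $b_1$ on $[y_1-2\eps,y_1-\eps]$, and from $b_1$ to $b_0$ on $Y_1=[y_1-\eps,y_1]$;
\item from $b_0$ to $b_2$ on $Y_2=[y_2,y_2+\eps]$, and from $b_2$ to $0$ on $[y_2+\eps,y_2+2\eps]$.
\end{itemize}
Elsewhere, $b$ is constant in $y$. Then $m(y)=\int Kb\,\dd x$ is nonnegative, it is positive on $Y=Y_1\cup Y_2$, and $b_y\ge0$ for $y\notin Y$. Let $I_0\subset I$ be a compact interval containing the supports of $b_0,b_1,b_2$. Choose $0\le\omega\in C_c^\infty(I)$ with $\int\omega\,\dd x=1$ and $\omega>0$ on $I_0$. The equation $a_x+Kb=\omega(x)m(y)$ has a compactly supported solution $a$. This gives the first two conditions in \eqref{goal}.

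For the third one, we add a fast oscillation. Let $\psi$ be smooth with compact support in $\{\omega m>0\}$ and $\psi=1$ near $I_0\times Y$. For large $N$, replace $a$ by $a+N^{-1/2}\psi\sin Ny$. Moreover, replace the interpolation parameter on each $Y_i$ by a smooth staircase function with the same end values, which differs from it by $O(1/N)$ and whose derivative is supported in $\{\cos Ny\ge1/2\}\cap\operatorname{int}Y_i$. These changes alter $a_x+Kb$ only on $\supp\psi$ and only by $O(N^{-1/2})$, so the first two conditions persist. The closure of $\{b_y<0\}$ now lies in $I_0\times(Y\cap\{\cos Ny\ge1/2\})$. On this set, $B=EN^{1/2}\cos Ny+O(1)>0$, which proves \eqref{goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sufficient conditions on the whole domain}\label{sec.global}

Let $\dom$ be a characteristic rectangle. This means that there are global coordinates $(x,y)\in I\times J$, with open intervals $I$ and $J$, in which $\D_1$ and $\D_2$ are positive multiples of $\pa_x$ and $\pa_y$. Positive integrating factors transform $\LL p=0$ into \eqref{nf}, where $K_i$ has the sign of $\kappa_i$ \cite[Proposition 3.7]{CJZ26}. Condition (F) and the numbers $k_i$ depend on the choice of coordinates and integrating factors. Any choice is admitted below.

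\begin{theorem}[Global existence]\label{thm.global}
Let $\dom$ be a characteristic rectangle on which {\rm(F)} holds. Each of the following conditions implies the existence of a convex symmetrizer on $\dom$:
\begin{enumerate}[label=\rm(\roman*)]
\item both curvatures have a constant sign;
\item one curvature has no zeros;
\item one curvature has a constant sign, and $I\times J$ is bounded;
\item $k_1k_2<1$.
\end{enumerate}
\end{theorem}

In (i) and (ii), the numbers $k_i$ need not even be finite. The boundedness of $K_i$ is not used in (iv).

\begin{proof}
By Lemma \ref{lem.red}, we need a positive continuous solution to \eqref{nf}. With $K_i^\pm=\max\{\pm K_i,0\}$, set
\begin{align*}
  S_1P(x,y)&=\int_{y'<y}(K_1^+P)(x,y')\dd y'+\int_{y'>y}(K_1^-P)(x,y')\dd y',\\
  S_2P(x,y)&=\int_{x'<x}(K_2^+P)(x',y)\dd x'+\int_{x'>x}(K_2^-P)(x',y)\dd x' .
\end{align*}
These operators preserve nonnegativity. By (F), they map bounded continuous functions to continuous functions. Moreover, $\pa_yS_1P=K_1P$, $\pa_xS_2P=K_2P$, and $\|S_i\|\le k_i$.

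{\em Step 1: Small coupling.} In case (iv), we have $\|S_1S_2\|<1$. The Neumann series solves the system $P_1=1+S_1P_2$, $P_2=1+S_2P_1$, and it gives $P_1,P_2\ge1$.

{\em Step 2: Solutions on half of the rectangle.} In the other cases, we may assume after relabeling and reflection that $K_1\ge0$, and that $K_1>0$ in case (ii). Fix $y_0\in J$ and consider, for $y\ge y_0$,
\begin{align}\label{half}
  P_1(x,y)=\int_{y_0}^y(K_1P_2)(x,y')\dd y',\quad P_2=(y-y_0)+S_2P_1 .
\end{align}
The operator $S_2$ acts at fixed $y$. On every compact interval $[y_0,y_1]\subset J$, condition (F) gives
\begin{align*}
  \sup_x\bigg|\int_{y_0}^yK_1S_2P\,\dd y'\bigg|\le C\int_{y_0}^y\sup_x|P(x,y')|\dd y' .
\end{align*}
Hence, the $n$th term of the Picard series for $P_1$ is $O(C^n(y_1-y_0)^n/n!)$, uniformly on $I\times[y_0,y_1]$. All terms are nonnegative. The resulting solution vanishes at $y=y_0$, and we extend it by zero to $y<y_0$. We obtain a nonnegative continuous solution to \eqref{nf} on $I\times J$ with $P_2>0$ for $y>y_0$. In case (ii), also $P_1>0$ for $y>y_0$.

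In case (iii), the same estimate holds with $y_0=\inf J$. Adding $1$ to both right-hand sides of \eqref{half} then gives a positive solution.

{\em Step 3: Superposition.} Apply Step 2 to a sequence $y_0\to\inf J$. In case (i), apply it also with the two families exchanged. In both cases (i) and (ii), we obtain countably many nonnegative solutions $P^{(n)}$ such that, for each $i$, the sets $\{P_i^{(n)}>0\}$ cover $I\times J$. Choose $\eps_n>0$ so small that $\sum_n\eps_nP^{(n)}$ converges locally uniformly. The sum is a positive solution to \eqref{nf}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Non-existence results}\label{sec.non}

\subsection{Optimality of the smallness constant}

\begin{proposition}[Pinwheel]\label{prop.pin}
For every $k>1$, there is a smooth matrix $A$ on a bounded characteristic rectangle that has no convex symmetrizer and admits a normal form with {\rm(F)} and $k_1,k_2\le k$.
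\end{proposition}

\begin{proof}
Choose a smooth nondecreasing function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\beta:=k\int_1^2\theta^2\dd x>1$. Let $\Theta''=\theta$ with $\Theta=0$ on $(-\infty,1]$, and put
\begin{align*}
  u_1&=x+k\big(\theta(x)\Theta(y)-\theta(-x)\Theta(-y)\big),\\
  u_2&=y+k\big(\Theta(-x)\theta(y)-\Theta(x)\theta(-y)\big).
\end{align*}
This map is the identity outside the four corners $\{|x|>1,\,|y|>1\}$. In each corner, it changes only one coordinate, moving it outward with derivative at least one. It is therefore a diffeomorphism of $\R^2$. Let $\dom$ be the image of $(-2,2)^2$, and let $A$ have the eigenvalues $1$, $2$ with the eigenvectors $r_1=\pa_xu$, $r_2=\pa_yu$.

Inspecting the four corners, we see that $e_1=r_1/\pa_xu_1$ and $e_2=r_2/\pa_yu_2$ satisfy $\pa_xe_1=-K_1e_2$ and $\pa_ye_2=-K_2e_1$, where
\begin{align*}
  K_1=k\big(\theta(x)\theta(-y)-\theta(-x)\theta(y)\big),\quad
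  K_2=k\big(\theta(-x)\theta(-y)-\theta(x)\theta(y)\big).
\end{align*}
In the variables $(x,y)$, the equation $\diver\sigma(p)=0$ reads $\pa_x(P_2e_1)+\pa_y(P_1e_2)=0$, with $P_1=p_1\pa_yu_2/d$ and $P_2=p_2\pa_xu_1/d$. This is system \eqref{nf}. Clearly, (F) holds and $k_1,k_2\le k$.

Suppose that $P$ is a positive solution, and set
\begin{align*}
  M_0&=\int_1^2\theta(s)P_2(0,-s)\dd s, & M_1&=\int_1^2\theta(s)P_1(s,0)\dd s,\\
  M_2&=\int_1^2\theta(s)P_2(0,s)\dd s, & M_3&=\int_1^2\theta(s)P_1(-s,0)\dd s .
\end{align*}
For $x>0>y$, we have $K_2=0$ and thus $P_2(x,y)=P_2(0,y)$. Integrating the first equation of \eqref{nf} gives $P_1(x,0)\ge k\theta(x)M_0$ for $x>0$. Hence, $M_0<\infty$ and $M_1\ge\beta M_0$. In the same way, the other three corners give $M_2\ge\beta M_1$, $M_3\ge\beta M_2$, and $M_0\ge\beta M_3$. This contradicts $M_0>0$ and $\beta>1$.
\end{proof}

For $0<k<1$, the same formulas define a matrix that has cycles and, by Theorem \ref{thm.global} (iv), a convex symmetrizer. So, in the presence of cycles, the signs of the curvatures need not decide the question.

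\subsection{Two polynomial matrices}

For a function $f=f(u_1)$, the matrix
\begin{align*}
  A_f(u)=\begin{pmatrix}2-f&1\\1-f^2&2+f\end{pmatrix},\quad u\in\R^2,
\end{align*}
has the eigenvalues $3$ and $1$, with $r_1=(1,f+1)^T$ and $r_2=(1,f-1)^T$. Let $F'=f$, $t=u_1$, and $s=u_2-F(u_1)$. Then $\D_1=\pa_t+\pa_s$ and $\D_2=\pa_t-\pa_s$, so $\R^2$ is a characteristic rectangle with the coordinates $t\pm s$. We compute $\kappa_1=\alpha_1=f'/2$ and $\kappa_2=\alpha_2=-f'/2$.

The first example shows that (F) cannot be dropped from Theorem \ref{thm.global}, and that Corollary \ref{cor.sign} does not extend to $U=\dom$.

\begin{proposition}[Obstruction at infinity]\label{prop.inf}
Let $f=2u_1+u_1^3$. Then the curvatures of $A_f$ have no zeros, and there is a convex symmetrizer on every bounded open set, but none on $\R^2$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor.sign}, only the last claim needs a proof. With $g=f'/2=1+3t^2/2$, the transport system is
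\begin{align}\label{tel}
  (\pa_t-\pa_s)p_1=g(p_1+p_2),\quad -(\pa_t+\pa_s)p_2=g(p_1+p_2).
\end{align}
Let $\mathcal C$ be the cone of its nonnegative continuous solutions on $\R^2$. As \eqref{tel} is invariant under translations in $s$, the operator
\begin{align*}
  Sp(t,s)=\int_1^2p(t,s+2b)\dd b
\end{align*}
maps $\mathcal C$ into itself.

Let $p\in\mathcal C$ and $\gamma(t)=\min_{[t-2,t+2]}g\ge1$. The function $p_1$ is nondecreasing in the direction $(1,-1)$. We integrate the two equations along their characteristics and then use this monotonicity:
\begin{align*}
  p_1(t,s)&\ge\gamma(t)\int_0^1p_2(t-a,s+a)\dd a\\
  &\ge\gamma(t)^2\int_0^1\!\!\int_1^2p_1(t-a+b,s+a+b)\dd b\,\dd a
  \ge\gamma(t)^2Sp_1(t,s).
\end{align*}
By symmetry, the same inequality holds for $p_2$. In particular, $I-S$ maps $\mathcal C$ into itself.

It follows that $(I-S)^kS^np\ge0$ for all $k,n\ge0$. Thus, the sequence $c_n=S^np_1(0,0)$ is completely monotone. By Hausdorff's moment theorem, $c_n=\int\tau^n\dd\nu(\tau)$ for a finite nonnegative measure $\nu$ on $[0,1]$. On the other hand, applying the monotonicity and the above inequality to the iterates of $p$, we find for every $t>0$ that
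\begin{align*}
  c_n\le S^np_1(t,-t)\le\gamma(t)^{-2n}p_1(t,-t)\quad\mbox{for all }n .
\end{align*}
So $\nu$ is supported in $[0,\gamma(t)^{-2}]$. Letting $t\to\infty$ shows that $\nu$ is concentrated at zero, and $c_1=0$. Hence, $p_1$ is not positive.
\end{proof}

The growth of the curvature matters here. For $f=2u_1$, the function $\exp(2u_1^2-2u_2)$ is a convex symmetrizer on $\R^2$. In the last example, the characteristics have inflection points, and even nonsymmetric entropy structures are excluded.

\begin{proposition}[No entropy on a disk]\label{prop.none}
Let $f=u_1^2$. Then $A_f$ has no entropy density on a sufficiently large disk around the origin.
\end{proposition}

\begin{proof}
{\em Step 1: Reduction to a test field.} Let $h$ be an entropy density and $H=\na^2h$. The vectors $r=(1,f)^T$ and $e=(0,1)^T$ satisfy $A_fr=2r+e$ and $A_fe=r+2e$. Put $a=r^THr$, $b=r^THe$, and $c=e^THe$. In the basis $(r,e)$, the determinant of $\sym(HA_f)$ equals $4ac-3b^2-(a+c)^2/4$. It is positive, so $c>0$ and $a<16c$. Since $b^2\le ac$, the matrix
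\begin{align*}
  \frac1c\cof H=r\otimes r-\frac bc(r\otimes e+e\otimes r)+\frac ac\,e\otimes e
\end{align*}
is a convex combination of the two matrices $(r+\xi e)\otimes(r+\xi e)$ with $\xi=\pm\sqrt{a/c}$. We obtain a contradiction to \eqref{work0} if we find $V\in C_c^1(\R^2;\R^2)$ such that $\min_{|\xi|\le4}q_V(r+\xi e)$ is nonnegative and not identically zero.

The linear map $(t,z)=Mu$ with $M=\operatorname{diag}(\lambda^{-1},\lambda^{-3})$ sends $r+\xi e$ to $\lambda^{-1}v$, where $v=(1,t^2+\eta)^T$ and $\eta=\xi/\lambda^2$. If $V(u)=M^TX(Mu)$, then $q_V(r+\xi e)=\lambda^{-2}q_X(v)$. As $\lambda$ may be large, it suffices to construct a field $X$ with the corresponding property for all sufficiently small $|\eta|$.

{\em Step 2: The test field.} In the $(t,z)$-plane, let
\begin{align*}
  s=z-t^3/3,\quad \tau=t-s,\quad w=1-s^2-\tau^2 .
\end{align*}
The set $\{w\ge0\}$ is compact, and the field
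\begin{align*}
  X=\max\{w,0\}^3\big(\na w+4tw(\na t-8\na s)\big)
\end{align*}
is $C^2$. We have $v\cdot\na t=1$, $v\cdot\na s=\eta$, and $v^T(\na^2s)v=-2t$. Uniformly on $\{w\ge0\}$, it follows that $\zeta:=v\cdot\na w=-2\tau+O(\eta)$ and
\begin{align*}
  v^T(\na^2w)v=-2+4(s^2-\tau^2)+O(\eta)=2-4w-2\zeta^2+O(\eta).
\end{align*}
Consequently, where $w>0$,
\begin{align*}
  w^{-2}q_X(v)&=3\zeta^2+w\,v^T(\na^2w)v+(4w^2+16tw\zeta)(1-8\eta)+64t^2w^2\\
  &=(\zeta+8tw)^2+2(1-w)\zeta^2+w\big(2+O(\eta)\big).
\end{align*}
Since $w\le1$, we conclude that $q_X(v)\ge\max\{w,0\}^3$ for small $|\eta|$.
\end{proof}

After a translation, the disk lies in the physical state space $(0,\infty)^2$.

\end{document}
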